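\documentclass[11pt, leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bo}{\mathbf 0}

\begin{document}

\title[Finiteness theorems for ternary quadratic polynomials]{Short proofs of two finiteness theorems for ternary quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Oh proved that, up to equivalence, only finitely many positive integral ternary quadratic polynomials represent every integer from a given point on, and that only finitely many primitive ternary triangular forms are regular. We give short elementary proofs of both theorems. The first rests on the parallelogram law. The second determines the coefficients of a regular form from two small linear relations, and uses no Watson transformations, character sums or computation.
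\end{abstract}

\maketitle

\section{Introduction}

An integer is {\em represented} by a polynomial $f(\bx) \in \q[x_1, \ldots, x_n]$ if it belongs to $f(\z^n)$. This paper concerns quadratic polynomials in three variables for which this set is very large. We write $Q$ for the quadratic part of $f$, which is always taken to be positive definite, and $B$ for the symmetric bilinear form with $B(\bx, \bx) = Q(\bx)$. The polynomial is {\em integral} if $f(\z^n) \subseteq \z$, and {\em positive} if it takes no negative value on $\z^n$. The polynomials {\em equivalent} to $f$ are the $f(\bx T + \bx_0)$ with $T \in \mathrm{GL}_n(\z)$ and $\bx_0 \in \z^n$.

By a theorem of Gauss, every nonnegative integer is a sum of three triangular numbers. So a positive integral ternary polynomial can be {\em universal}, that is, represent all nonnegative integers. The first of the two main theorems of Chan and Oh \cite{co} says that this is rare.

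\begin{thm} \label{universal}
For each integer $k \geq 0$, the positive integral ternary quadratic polynomials that represent every integer $\geq k$ lie in finitely many equivalence classes.
\end{thm}

The only earlier proof we know is the one in \cite{co}. It puts $f$ in Minkowski reduced form and estimates it in three ranges of the variables. It then bounds two successive minima by two counting arguments, and the third by a congruence argument. In Section \ref{secuniversal} we keep only the congruence argument. Each class of $\z^3$ modulo $2$ contains a point at which $f$ is least, and the parallelogram law, applied from that point, turns a small value of $f$ into a small value of $Q$. A single step then handles all three dimensions. Taking midpoints of points congruent modulo $2$ is a classical device of Minkowski, and enlarging a lattice by means of an integer that it misses is the escalation method of Conway, Schneeberger and Bhargava \cite{bh}.

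For positive integers $a, b, c$, consider the ternary {\em triangular form}
$$\Delta(a, b, c) = a\frac{x_1(x_1 + 1)}{2} + b\frac{x_2(x_2 + 1)}{2} + c\frac{x_3(x_3 + 1)}{2}.$$
It is {\em primitive} if $\gcd(a, b, c) = 1$. We call it {\em regular} if each positive integer that it represents over every $\z_p$ is also represented over $\z$. One may instead impose this on all integers represented over $\mathbb R$ and every $\z_p$; see \cite{k} for the difference. Our requirement is the weaker one, so our proof of the second main theorem of \cite{co} covers both conventions.

\begin{thm} \label{regular}
The set of primitive regular ternary triangular forms is finite.
\end{thm}

Chan and Oh use Watson transformations to descend to forms with a simple local structure. They bound these forms, then the primes lost in the descent, and finally the original form. The first two of these bounds depend on Burgess's estimate for character sums. Descent and character sums are also the basis of the generalizations by Chan and Ricci \cite{cr} and by He and Kane \cite{hk}. Kim and Oh \cite{ko} avoid character sums and arrive at an explicit list of $49$ forms, using the descent together with extensive case analysis and some computer calculation.

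In Section \ref{secregular} we work with the given form directly. Let $t$ be the number of primes dividing $2abc$. Two applications of regularity give two independent linear relations among $a, b, c$ whose coefficients are at most exponential in $t$. By primitivity, $a, b, c$ are then at most exponential in $t$, whereas $2abc \geq t!$. This last comparison, and the use of an inert prime to escape from a binary form, also occur in \cite{co}. The linear relations are what replace the descent and the character sums. The resulting bound is effective, but far too large to recover the list in \cite{ko}.

Apart from quadratic reciprocity, we use the following textbook facts.
\begin{enumerate}
\item[(A)] Positive definite symmetric integer matrices of a given size and bounded determinant lie in finitely many classes under integral change of basis \cite[Chapter 9]{ca}.
\item[(B)] The group $\q_p^\times/\q_p^{\times 2}$ has order $4$ if $p$ is odd and order $8$ if $p = 2$. An integer congruent to $1$ modulo $p$ (modulo $8$ if $p = 2$) is the square of a unit in $\z_p$ \cite[Chapter II, \S 3]{se}.
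\item[(C)] If $p$ is odd and $\alpha, \beta$ are units in $\z_p$, then $\alpha x^2 + \beta y^2$ represents every unit over $\z_p$ \cite[92:1b]{om}.
\end{enumerate}

\section{Universal Polynomials in Three Variables} \label{secuniversal}

Let $d$ be a positive integer. Call an odd prime $p$ {\em inert for $d$} if $\left(\frac{-d}{p}\right) = -1$. If $p$ is such a prime and $H$ is a symmetric integer matrix of size $j \leq 2$ and determinant $d$, then $\bx H \bx^t$ has no nontrivial zero modulo $p$. Each of its values is therefore a unit or a multiple of $p^2$, and so
\begin{equation} \label{aniso}
\ord_p(\bx H \bx^t) \neq 1 \quad \mbox{for all } \bx \in \z_p^j.
\end{equation}
We allow $j = 0$, in which case $d = 1$. Our first lemma is classical, and it serves in the proofs of both theorems.

\begin{lem} \label{inert}
Every positive integer $r \equiv -1 \pmod{8d}$ has a prime divisor that is inert for $d$. In particular, infinitely many primes are inert for $d$.
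\end{lem}
\begin{proof}
As $r \equiv 7 \pmod 8$, the Jacobi symbol satisfies $\left(\frac{-1}{r}\right) = -1$ and $\left(\frac{2}{r}\right) = 1$, and reciprocity gives $\left(\frac{q}{r}\right) = \left(\frac{-r}{q}\right) = 1$ for each odd prime $q \mid d$. Hence $\left(\frac{-d}{r}\right) = -1$, which proves the first assertion. Given primes $p_1, \ldots, p_s$, the choice $r = 8dp_1\cdots p_s - 1$ yields an inert prime different from all of them.
\end{proof}

The {\em Hessian} of a quadratic polynomial $f$ is the Gram matrix of $2B$. It has integer entries when $f$ is integral, because
$$2B(\bx, \by) = f(\bx + \by) - f(\bx) - f(\by) + f(\bo).$$
The next lemma and its proof are essentially those of \cite[Lemma 2.1]{co}.

\begin{lem} \label{gaps}
For each positive integer $d$ there is a positive integer $N(d)$ with the following property. If $g_1, \ldots, g_8$ are integral quadratic polynomials in $j \leq 2$ variables whose Hessians have determinant $d$, then among any $N(d)$ consecutive integers there is one that no $g_i$ represents.
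\end{lem}
\begin{proof}
Fix distinct primes $p_1, \ldots, p_8$ inert for $d$, and put $N(d) = (p_1 \cdots p_8)^2$. Let $H_i$ be the Hessian of $g_i$. The linear part $\frac12(g_i(\bx) - g_i(-\bx))$ of $g_i$ has coefficients in $\frac12\z$. Since $p_i \nmid 2d$, we can complete the square over $\z_{p_i}$:
$$g_i(\bx) = \tfrac12 (\bx + \bw_i) H_i (\bx + \bw_i)^t + c_i, \qquad \bw_i \in \z_{p_i}^j, \quad c_i \in \z_{p_i}.$$
By (\ref{aniso}), $g_i$ represents no integer congruent to $c_i + p_i$ modulo $p_i^2$. By the Chinese Remainder Theorem, any $N(d)$ consecutive integers include one that lies in all eight of these classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Let $f$ be a positive integral ternary quadratic polynomial that represents every integer $\geq k$. In each of the eight classes of $\z^3$ modulo $2\z^3$, choose a point at which $f$ takes its least value on that class. Call these points $\bx_1, \ldots, \bx_8$. For a sublattice $M$ of $\z^3$, let $d(M)$ be the determinant of $2B$ on $M$, which is a positive integer. Call $M$ primitive if $M = \z^3 \cap \q M$.

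Let $M$ be a primitive sublattice of rank $j \leq 2$, and put $d = d(M)$. We apply Lemma \ref{gaps} to the restrictions of $f$ to the cosets $\bx_i + M$, written in a basis of $M$. It gives an integer $n$ with $k \leq n < k + N(d)$ that is not a value of $f$ on any of these cosets. By hypothesis $n = f(\bx)$ for some $\bx \in \z^3$, and we can write $\bx = \bx_i + 2\bz$ for some $i$ and some $\bz \in \z^3$. Then $\bz \notin M$ by the choice of $n$, and $f(\bx_i) \leq n$ by the choice of $\bx_i$. Since $f$ is positive, the parallelogram law gives
$$2Q(\bz) = f(\bx_i) + f(\bx_i + 2\bz) - 2f(\bx_i + \bz) \leq 2n.$$
The primitive sublattice $M' = \z^3 \cap (\q M + \q\bz)$ therefore has rank $j + 1$, and
$$d(M') \leq d(M + \z\bz) \leq d \cdot 2Q(\bz) \leq 2d\,(k + N(d)).$$
Starting from $M = \{\bo\}$, where $d = 1$, three such steps lead to $\z^3$. Hence $d(\z^3)$ is bounded in terms of $k$ alone.

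By (A), after a change of basis $Q$ belongs to a finite set that depends only on $k$. Since $f$ represents $k$, after a translation we also have $f(\bo) = k$. Now $f$ is determined by $Q$ and its values at the standard basis vectors $\be_1, \be_2, \be_3$. These values are integers satisfying
$$0 \leq f(\be_i) \leq f(\be_i) + f(-\be_i) = 2Q(\be_i) + 2k,$$
so only finitely many $f$ remain.
\end{proof}

\section{Regular Triangular Forms in Three Variables} \label{secregular}

We need two ways of finding small integers with prescribed local behavior. The first is a variant of a pigeonhole argument for pseudosquares, due to Soundararajan and recorded in \cite[\S 1.1]{ps}.

\begin{lem} \label{pseudo}
Let $S$ be a set of $t$ primes with $2 \in S$, and let $X = 8 \cdot 4^t$. There is a nonsquare integer $n$ with $1 < n \leq X^2$ that is the square of a unit in $\z_p$ for every $p \in S$.
\end{lem}
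\begin{proof}
Since $\sum_{j \geq 2} j^{-2} < 3/4$, more than $X/4$ of the integers in $[1, X]$ are squarefree. By (B), the group $\prod_{p \in S} \q_p^\times/\q_p^{\times 2}$ has order $X/4$. So two distinct squarefree integers $r, s \in [1, X]$ have the same image in it. Then $n = rs/\gcd(r, s)^2$ is squarefree, exceeds $1$, and is a square in $\q_p$ for each $p \in S$. For these $p$, the integer $\ord_p(n)$ is even and hence zero.
\end{proof}

The second is Legendre's sieve. A sharper version, \cite[Lemma 3]{kko}, is used in \cite{co} and \cite{ko}.

\begin{lem} \label{sieve}
Let $S$ be a set of $t$ primes, and let $h > 0$ and $u$ be coprime integers. Then some positive integer $r \leq 4^t h$ with $r \equiv u \pmod h$ has no prime divisor in $S$.
\end{lem}
\begin{proof}
The interval $[1, 4^t h]$ contains $4^t$ consecutive terms of the progression $u \bmod h$, all prime to $h$. Let $P$ be the product of the primes in $S$ not dividing $h$. For each $e \mid P$, the number of these terms divisible by $e$ differs from $4^t/e$ by less than $1$. By inclusion and exclusion, the number of terms prime to $P$ is greater than $4^t\prod_{p \mid P}(1 - 1/p) - 2^t \geq 0$.
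\end{proof}

Regularity will be used in the following form.

\begin{lem} \label{odd}
Let $\Delta(a, b, c)$ be regular, and let $N > a + b + c$ be an integer. Suppose that
\begin{equation} \label{diag}
ax^2 + by^2 + cz^2 = N
\end{equation}
is soluble in units of $\z_2$, and is soluble in $\z_p$ for each odd prime $p \mid abc$. Then it is soluble in odd integers.
\end{lem}
\begin{proof}
If $p \nmid 2abc$, then $N - cz^2$ is a $p$-adic unit for $z = 0$ or $z = 1$, so (\ref{diag}) is soluble in $\z_p$ by (C). The $2$-adic solution shows that $N = 8m + a + b + c$ for an integer $m$, which is positive. The substitution $(x, y, z) = (2x_1 + 1, 2x_2 + 1, 2x_3 + 1)$ turns (\ref{diag}) into the equation $\Delta(a, b, c) = m$. This equation is thus soluble in every $\z_p$, and hence in $\z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
Let $\Delta(a, b, c)$ be primitive and regular, with $a \leq b \leq c$. Let $S$ be the set of primes dividing $2abc$, and put $t = |S|$ and $X = 8 \cdot 4^t \geq 32$. By a {\em relation} we mean a vector in $\z^3$ whose dot product with $(a, b, c)$ is zero. Its {\em height} is the largest absolute value of its entries. We shall find linearly independent relations $\bu$ and $\bv$ of heights at most $X^2$ and $X^{19}$.

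Take $n$ from Lemma \ref{pseudo}. Lemma \ref{odd} applies to $N = an + b + c$, with the local solutions $(\sqrt n, 1, 1)$. So there are odd integers $x, y, z$ with
\begin{equation} \label{first}
a(n - x^2) = b(y^2 - 1) + c(z^2 - 1).
\end{equation}
Both terms on the right are nonnegative, and the left side is nonzero because $n$ is not a square. Hence $0 < n - x^2 < n$. At least one term on the right is then positive, so $b \leq an$. Moreover,
$$\bu = (x^2 - n,\ y^2 - 1,\ z^2 - 1)$$
is a relation of height at most $n \leq X^2$, and its first entry is negative.

\smallskip
{\em Case 1: $z^2 > 1$.} Apply Lemma \ref{odd} to $N = a + bn + c$, with the local solutions $(1, \sqrt n, 1)$. We obtain odd integers $\xi, \eta, \zeta$ with
$$b(n - \eta^2) = a(\xi^2 - 1) + c(\zeta^2 - 1).$$
So $\bv = (\xi^2 - 1,\ \eta^2 - n,\ \zeta^2 - 1)$ is a nonzero relation of height at most $bn/a \leq n^2 \leq X^4$. Its first and third entries are nonnegative, while those of $\bu$ are nonzero and of opposite signs. Thus $\bu$ and $\bv$ are independent.

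\smallskip
{\em Case 2: $z^2 = 1$.} Write $a/b = \alpha/\beta$ with $\alpha, \beta$ coprime positive integers. By (\ref{first}), $\beta$ divides $n - x^2$, so $\alpha \leq \beta \leq X^2$. Put $h = 8\alpha\beta(\alpha + \beta) \leq X^7$.

Lemma \ref{sieve} with $u = -1$, followed by Lemma \ref{inert}, gives a prime $\ell \leq X^8$ that is inert for $\alpha\beta$, does not divide $h$, and is not in $S$. Lemma \ref{sieve} for the set $S \cup \{\ell\}$ then gives a positive integer $s \leq X^8$ with $\ell s \equiv 1 \pmod h$ and with no prime divisor in that set. Put $m = \ell s \leq X^{16}$, and consider the equation
\begin{equation} \label{binary}
\alpha\xi^2 + \beta\eta^2 = (\alpha + \beta)m, \quad \mbox{or equivalently} \quad a\xi^2 + b\eta^2 = (a + b)m.
\end{equation}
Since $\ord_\ell((\alpha + \beta)m) = 1$, it has no solution in $\z$, by (\ref{aniso}). However, it is soluble in $\z_p$ for each $p \in S$. If $p \mid h$, which includes $p = 2$, then (B) provides the solution in units $\xi = \eta = \sqrt m$. If $p \nmid h$, then $\alpha$, $\beta$ and $(\alpha + \beta)m$ are $p$-adic units, and (C) applies.

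Appending a third coordinate $1$ to these local solutions, we can apply Lemma \ref{odd} to $N = (a + b)m + c$. We obtain odd integers $\xi, \eta, \zeta$ with
$$a\xi^2 + b\eta^2 + c(\zeta^2 - 1) = (a + b)m.$$
The three terms on the left are nonnegative, so $\bv = (\xi^2 - m,\ \eta^2 - m,\ \zeta^2 - 1)$ is a relation of height at most $(a + b)m/a \leq (1 + n)m \leq X^{19}$. Its third entry is nonzero, because (\ref{binary}) has no integer solution. The third entry of $\bu$ is zero, so $\bu$ and $\bv$ are again independent.

\smallskip
In either case, the cross product $\bu \times \bv$ is a nonzero integer vector parallel to $(a, b, c)$. As $\gcd(a, b, c) = 1$, it is an integer multiple of $(a, b, c)$, whence $c \leq 2X^{21}$. Therefore
$$t! \leq \prod_{p \in S} p \leq 2abc \leq 16X^{63} = 16\,(8 \cdot 4^t)^{63}.$$
This holds for only finitely many $t$. So $X$, and with it $c$, is bounded by an absolute constant.
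\end{proof}

\end{document}
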